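\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mthm}{Theorem}
\newtheorem{mrem}{Remark}
\newtheorem{mconjecture}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\he}{\hat\eta}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\exc}{exc}

\begin{document}
\title[De Giorgi's conjecture for the fractional p-Laplacian]{Stable solutions and the De Giorgi conjecture for fractional p-equations in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entire Lipschitz solutions of
\[
(-\Delta)^s_pu=u-u^3,\qquad |u|\le1,
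\]
and of more general bistable equations, where $p\ge2$ and $1/p<s<1$.

We first estimate the size of the transition region of a stable solution. We then prove that every stable solution in $\R^3$ is one-dimensional. Finally, we prove the De Giorgi conjecture for the fractional p-Laplacian in dimensions $n\le4$. Nothing is assumed about energy growth or limits at infinity.

When $p\neq2$, the extension method and its monotonicity formula are unavailable. We replace them by an estimate which separates the sheets of the interface from one another. It rests on the subharmonicity of the kernel.
\end{abstract}
\maketitle

{\small\noindent{\bf Keywords:} Fractional p-Laplacian, De Giorgi conjecture, stable solutions, one-dimensional symmetry, sliding method.}

\section{Introduction}

This paper concerns the one-dimensional symmetry of solutions of
\begin{equation}\label{eq}
(-\Delta)^s_pu=f(u),\qquad |u|\le1\quad\text{in }\R^n.
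\end{equation}
We assume throughout that $0<s<1$, $p\ge2$ and $\sigma:=sp>1$. Up to a constant, which we absorb in $f$,
\[
(-\Delta)^s_pu(x)=P.V.\int G(u(x)-u(y))K(x-y)\,dy,
\]
where $G(t)=|t|^{p-2}t$ and $K(z)=|z|^{-n-\sigma}$. The function $f\in C^1([-1,1])$ satisfies

(a) $f(\pm1)=0$ and $f'(\pm1)<0$;

(b) $tf(t)>0$ for $0<|t|<1$, and $f'(0)>0$;

(c) $\int_{-1}^1f=0$.

\noindent The model is $f(u)=u-u^3$.

Write $\delta\varphi=\varphi(x)-\varphi(y)$. A \emph{solution} is a Lipschitz function $u:\R^n\to[-1,1]$ such that $\frac12\iint G(\delta u)\,\delta\varphi\,K=\int f(u)\varphi$ for all Lipschitz $\varphi$ with compact support. It is \emph{stable} if, for all such $\varphi$,
\[
Q(\varphi):=\frac12\iint(\delta\varphi)^2k-\int f'(u)\varphi^2\ge0,\qquad k(x,y):=G'(\delta u)K(x-y).
\]
A \emph{layer} is a solution $g(e\cdot x)$ with $|e|=1$, $g$ nondecreasing and $g(\pm\infty)=\pm1$.

Liu and Chen \cite{LC} developed maximum principles and a sliding method for this operator in unbounded domains. They related their results to the following problem.

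\begin{mconjecture}[De Giorgi, for the fractional p-Laplacian]
If $n\le8$, every solution of \eqref{eq} which is strictly increasing in $x_n$ depends on one variable only.
\end{mconjecture}

For the Laplacian, the conjecture was proved for $n=2$ in \cite{GG} and for $n=3$ in \cite{AC}. Savin \cite{Sa} proved it for $n\le8$ when $u\to\pm1$ as $x_n\to\pm\infty$, and it fails for $n\ge9$ \cite{PKW}. To remove the condition at infinity, one classifies stable solutions in $\R^{n-1}$. This was achieved only recently, in $\R^3$ by \cite{CFFFS,LLW} and in $\R^7$ by \cite{OAI}. For the fractional Laplacian we refer to \cite{CC,DFV,FiS}, and to Gui, Jin, Li, Xie, Yang and Zhao \cite{GJL}, who reach $n=8$ when $s\ge1/2$.

For $p\ne2$ much less is known. The closest work we know of is by Fazly and Sire \cite{FS}. They prove symmetry in the plane for nonlinear operators of this type whose kernels are truncated or decay fast at infinity.

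Fix $\kappa\in(0,1/2)$ such that $f'(t)<0$ for $1-\kappa\le|t|\le1$, and put
\[
I=\{|u|\le1-\kappa\},\qquad I_1=\{x:\dist(x,I)\le1\}.
\]
We begin with an estimate that prepares for the classification.

\begin{mthm}\label{t1}
Let $u$ be a stable solution in $\R^3$, and let $\alpha=2/(1+sp)$. Then, for $x\in I$ and $r\ge1$,
\[
cr^2\le|I_1\cap B_r(x)|\le Cr^{3-\alpha},\qquad \int_{B_r(x)}|\nabla u|\le Cr^{3-\alpha}.
\]
\end{mthm}

Our main results are the next two theorems.

\begin{mthm}\label{t2}
Every stable solution of \eqref{eq} in $\R^3$ is a layer or one of the constants $\pm1$.
\end{mthm}

\begin{mthm}\label{t3}
Let $n\le4$. Every solution of \eqref{eq} which is strictly increasing in $x_n$ is a layer.
\end{mthm}

\begin{mrem}
Bounded weak solutions are automatically Lipschitz when $sp>p-2$, and so whenever $p\le3$. See \cite{BT} for $sp>p-1$, and iterate the estimate of \cite{BS} otherwise. When $sp\le p-2$, Lipschitz continuity is a hypothesis.
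\end{mrem}

\begin{mrem}
For $p=2$ and $f(u)=u-u^3$, Theorems \ref{t2} and \ref{t3} are contained in \cite{GJL}. The new range is $p>2$. We do not treat $sp\le1$, and we do not settle the conjecture for $5\le n\le8$.
\end{mrem}

Let us explain the difficulty. Away from a bad set, $u$ is close to a layer, and its interface is a smooth surface $\Sigma$. We test stability with a function of the intrinsic distance on $\Sigma$ from the bad set. This idea goes back to Pogorelov \cite{Po}, and was adapted to phase transitions by Chan, Fern\'andez-Real, Figalli and Serra \cite{CFFS}.

Such a function takes unrelated values on neighbouring sheets of $\Sigma$. Sheets at distance $d$ interact with strength $d^{-1-\sigma}$, which can be as large as the main terms. The interaction therefore cannot be treated as an error. We show that it has a favourable sign, because $\Delta K>0$. This is the mechanism of Earnshaw's theorem in electrostatics, and it survives the nonlinearity because $G$ is increasing. The argument needs no expansion around the layer and no equation for the mean curvature of $\Sigma$.

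Section 2 constructs $\Sigma$ and proves Theorem \ref{t1}. Section 3 separates the sheets and proves Theorem \ref{t2}. Section 4 proves Theorem \ref{t3}, using the regularity theory of almost minimal sets and the sliding method. Four auxiliary lemmas, which use only the notation of Section 2 and \eqref{cut}, are in the Appendix.

We write $A\lesssim B$ for $A\le CB$. Unless otherwise stated, $C$ and $c$ depend only on $n,s,p,f$ and the Lipschitz constant of $u$.

\section{The proof of Theorem \ref{t1}}

Let $u$ be a stable solution in $\R^n$. Then $k\lesssim k_0(x-y)$, where $k_0(z)=\min\{|z|,1\}^{p-2}K(z)$. Let $R\ge1$, and let $\eta$ be a standard cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$. Since $1<\sigma<p$, we have $\int(\delta\eta)^2k_0\,dy\lesssim R^{-1}(1+|x|/R)^{-n-\sigma}$. Hence
\begin{equation}\label{cut}
\iint(\delta\eta)^2|v(x)v(y)|\,k_0\lesssim R^{-1}\|v\|_R^2,\qquad \|v\|_R^2:=\sup_x\int_{B_R(x)}v^2 .
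\end{equation}
Subscripts $x,y$ will denote evaluation at these points. Put
\[
d\mu=|\nabla u|\,dx,\qquad \nu=\frac{\nabla u}{|\nabla u|},\qquad d\cC=\tfrac12|\nu_x-\nu_y|^2k\,d\mu_x\,d\mu_y,
\]
and write $\cC(B)$ for $\cC(B\times B)$. By Lemma \ref{a1}, every Lipschitz $\eta\ge0$ with compact support satisfies
\begin{equation}\label{SZ}
\max\Big\{\iint\eta_x\eta_y\,d\cC,\ -\!\int f'(u)\eta^2|\nabla u|^2\Big\}\le\frac12\iint(\delta\eta)^2\,\nu_x\!\cdot\nu_y\,k\,d\mu\,d\mu .
\end{equation}
Together with \eqref{cut}, this gives, for large $R$,
\begin{equation}\label{C1}
\|\nabla u\|_R\lesssim\|1_I\|_R,\qquad \cC(B_R)\lesssim R^{-1}\|1_I\|_R^2 .
\end{equation}
We shall often integrate by parts in $y$, using
\begin{equation}\label{parts}
G'(\delta u)\nabla u(y)=\nabla_y\,G(u(y)-u(x)).
\end{equation}
For instance, in \eqref{SZ} we may replace $\frac12(\delta\eta)^2$ by $(\delta\eta)_+^2$. For a standard cutoff, $|\nabla_y((\delta\eta)_+^2K)|\lesssim R^{-2}|x-y|K$. Therefore
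\begin{equation}\label{C2}
\cC(B_R)\lesssim R^{-2}\mu(B_{2R}).
\end{equation}
Finally, with $t(x)=1+\dist(x,I)$, Lemma \ref{a2} gives
\begin{equation}\label{tail}
1-|u(x)|\lesssim t(x)^{-\sigma},\qquad \|\nabla u\|_{L^2(B_1(x))}\lesssim t(x)^{-1-\sigma}.
\end{equation}

By dominated convergence, limits of stable solutions with a common Lipschitz bound are stable solutions. The constant $0$ is unstable, by (b) and \eqref{cut}. So the only stable constants are $\pm1$.

\begin{lem}\label{poinc}
There are $r_0,c>0$ such that the following hold for every $x\in I$.

(i) The ball $B_{r_0}(x)$ contains a tube of segments parallel to a coordinate axis, of cross-section at least $c$, on each of which $u$ takes all values in a common interval of length $c$.

(ii) For each $r\ge r_0$ there is a unit vector $e$ with
\[
\int_{B_r(x)}|\nu-e|^2d\mu\lesssim r^{n+\sigma}\cC(B_r(x)).
\]
\end{lem}

\begin{proof}
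By compactness, $u$ has oscillation at least $c$ on a ball of fixed radius about $x$. Since $u$ is Lipschitz, (i) follows.

By (i), there are two subsets of $B_{r_0}(x)$, of $\mu$-measure at least $c$, on which the values of $u$ are separated by $c$. By Chebyshev's inequality we can choose $y_1$ in the first and $y_2$ in the second so that
\[
|\nu_{y_1}-\nu_{y_2}|^2+\sum_{j=1,2}\int_{B_r(x)}|\nu-\nu_{y_j}|^2|u-u(y_j)|^{p-2}d\mu\lesssim r^{n+\sigma}\cC(B_r(x)).
\]
Take $e=\nu_{y_1}$.
\end{proof}

Call $x\in I$ \emph{$\ve$-good} if $\cC(B_{1/\ve}(x))\le\ve$, and \emph{$\ve$-bad} otherwise. By Lemma \ref{a3}, the profile $g$ of a layer is unique up to translation.

\begin{lem}\label{good}
(i) Let $x_j$ be $\ve_j$-good, with $\ve_j\to0$. After rotations and bounded translations, and along a subsequence, $u(x_j+\cdot)\to g(x_n)$ locally uniformly, and $(|\nabla u|-\partial_nu)(x_j+\cdot)\to0$ in $L^1_{loc}$.

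(ii) A nonconstant stable solution has $\ve$-good points for every $\ve>0$.

(iii) For each $r$, every point of $I$ lies within a distance $C(r)$ of a ball of radius $r$ on which $u>1-\kappa$, and of one on which $u<-1+\kappa$.
\end{lem}

\begin{proof}
For (i), apply Lemma \ref{poinc}(ii) with radii tending slowly to infinity. The limit is a nonconstant monotone function of one variable. Its limits at infinity are stable constants, so it is a layer.

If all points of $I$ are $\ve$-bad, then $\|1_I\|_R^2\le C_\ve\sup_x\cC(B_{2R}(x))$ for large $R$. By \eqref{C1}, $u$ is constant. This proves (ii).

If (iii) failed, a nonconstant limit of translates of $u$ would have no closed ball of one of the two kinds. This contradicts (i) and (ii).
\end{proof}

Let $\chi(t)=\max\{-\frac12,\min\{t,\frac12\}\}$, and let $\varphi_\ell$ be a standard radial mollifier supported in $B_\ell$, with $\ell$ large. Define
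\[
U=\chi(u)*\varphi_\ell,\qquad \Sigma=\{U=0\},\qquad \nn=\nabla U/|\nabla U| .
\]
Let $Z$ be the closure of the set of $\ve$-bad points, and put $b=\dist(\cdot,Z)$.

Every point of $\Sigma$ lies within distance $\ell$ of $I$. For the layer, $U$ vanishes transversally on a single hyperplane $x_n=O(1)$. So Lemma \ref{good}(i) has the following consequences when $\ve$ is small in terms of $\ell$. Every good point lies within a bounded distance of $\Sigma$. The set $\Sigma\cap\{b>\ell\}$ is a smooth hypersurface. In a ball of any fixed radius centered on it, $\Sigma$ is a single graph, which converges smoothly to a hyperplane as $\ve\to0$, uniformly in the center.

Let $A$ be the second fundamental form. Since $\nabla U=\varphi_\ell*(\chi'(u)\nu\mu)$, every unit vector $e$ satisfies
\begin{equation}\label{crude}
|\nn(z)-e|+|A(z)|\le C_\ell\int_{B_\ell(z)}|\nu-e|\,d\mu\qquad(z\in\Sigma,\ b(z)>\ell).
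\end{equation}
We also need a version with a controlled constant. For $n=3$, let $k_g$ be the kernel $k$ of $g(x_3)$, and set
\[
a=\frac12\int_\R\int_{\R^3}(x_1-y_1)^2k_g(x,y)\,g'(x_3)g'(y_3)\,dy\,dx_3 .
\]
Then $0<a<\infty$, because $1<\sigma<p$.

\begin{lem}\label{curv}
Let $n=3$. There are $\ell$ and $T_0$ such that the following holds for small $\ve$. Let $\eta\ge0$ be defined on a Borel set $\Sigma'\subset\Sigma\cap\{b>\ell\}$. Let $\he\ge0$ satisfy $\he(x)\ge0.99\,\eta(z)$ whenever $z\in\Sigma'$ and $|x-z|\le4\ell$. Then
\[
\frac a2\int_{\Sigma'}|A|^2\eta^2\le\iint\he_x\he_y\,d\cC,
\]
where the last integral is over pairs within distance $4\ell$ of $\Sigma'$ with $|x-y|\le T_0$.
\end{lem}

\begin{proof}
Fix $z\in\Sigma'$. Use coordinates $x=(x',x_3)$ in which $u$ is close to $g(x_3)$, $z=(0,O(1))$ and $\nn(z)=e_3$. Let
\[
k_T=k\,\theta(|x-y|)\theta_0(x_3)\theta_0(y_3),
\]
where $\theta,\theta_0$ are continuous cutoffs supported in $(1/T,T)$ and $(-T,T)$. Choose them, with $T$ large, so that the corresponding truncation $a_T$ of $a$ is at least $0.9a$. In this proof, constants may depend on $T$ but not on $\ell$, and $o(1)$ refers to $\ve\to0$ with $\ell$ fixed.

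Put $T_0=CT$. Let $X^2$ be the $\cC$-measure of the pairs in $B_{4\ell}(z)$ at distance at most $T_0$. Let $\bar\nu(y')$ be the $\mu$-average of $\nu$ over $|x_3|<T$, weighted by a unit bump in $x'-y'$. Lemma \ref{poinc}(ii), on balls of radius $T_0/2$, gives
\[
\int_{|y'|<2\ell,\,|y_3|<T}|\nu-\bar\nu|^2d\mu+\int_{|y'|<2\ell}|\nabla\bar\nu|^2\lesssim X^2 .
\]
Hence $\|\bar\nu-\nu_0\|_{L^2(|y'|<2\ell)}\lesssim\ell X$ for a constant vector $\nu_0$.

Let $\phi$ be $\varphi_\ell(\cdot,0)$, normalized to have integral $1$ on $\R^2$, and let $B=\int\phi\nabla\bar\nu$. Suppose that a weight $V$, supported in the above cylinder, has the form $V=j\nabla\phi(y')+O(\ell^{-4})$. Suppose also that $j$ is bounded and $j\,d\mu\rightharpoonup j_0(y_3)\,dy$ as $\ve\to0$. Replacing $\nu$ by $\bar\nu$, and using $|\nabla\phi|\lesssim\ell^{-3}$ and $|\nabla\bar\nu|\lesssim X$, we obtain
\begin{equation}\label{avg}
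\int(\nu-\nu_0)\otimes V\,d\mu=-B\int j_0+O(\ell^{-2}X).
\end{equation}

We apply this twice. First, $\nn$ is the normalization of
\[
\tilde\nn=\frac{\varphi_\ell*(\chi'(u)\nu\mu)}{\varphi_\ell*(\chi'(u)\mu)},\qquad |\tilde\nn|=1+o(1).
\]
Its derivative $\nabla'\tilde\nn(z)$ has the form \eqref{avg}, with $j=-\chi'(u)$ and $\int j_0=-1$. Thus $|A(z)|\le(1+o(1))|B|+C\ell^{-2}X$.

Second, by symmetry of $k_T$,
\[
\iint\phi(x')\,B(y'-x')\cdot(\nu_y-\nu_x)\,k_T\,d\mu\,d\mu=\int(\nu-\nu_0)\cdot BV\,d\mu,
\]
where $V(y)=\int(\phi(x')+\phi(y'))(y'-x')k_T\,d\mu_x$. For the layer, the first moment of $k_T$ in $y'-x'$ vanishes. So Taylor's formula shows that $V$ is as in \eqref{avg}, with $\int j_0=-2a_T$. The last display therefore equals $2a_T|B|^2+O(\ell^{-2}X|B|)$. By the Cauchy--Schwarz inequality, it is at most
\[
(2a_T+o(1))^{1/2}|B|\Big(\iint\phi(x')|\delta\nu|^2k_T\,d\mu\,d\mu\Big)^{1/2}.
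\]
Consequently
\[
\frac{3a}4|A(z)|^2\le\frac12\iint\phi(x')|\delta\nu|^2k_T\,d\mu\,d\mu+C\ell^{-4}X^2 .
\]
Multiply by $\eta(z)^2$ and integrate over $\Sigma'$. Each pair $(x,y)$ receives a total weight of at most $(0.99)^{-2}(1+o(1)+C\ell^{-2})\he_x\he_y$. It remains to take $\ell$ large.
\end{proof}

From now on $\ell$ and $T_0$ are fixed.

\begin{proof}[Proof of Theorem \ref{t1}]
\emph{Step 1.} We prove the lower bound. Fix a small $\ve$. Balls are centered at $x\in I$, and $r$ is large.

If $B_{2r}$ contains a bad point, then $\cC(B_{3r})\ge\ve$. Otherwise we use Simon's inequality \cite{Si}: a smooth surface through $z$, without boundary in $B_r(z)$, satisfies
\[
1\lesssim r^{-2}|\Sigma\cap B_r(z)|+\int_{\Sigma\cap B_r(z)}|A|^2 .
\]
By \eqref{crude} and Lemma \ref{poinc}(ii), the integral is $\lesssim\cC(B_{3r})$. In both cases \eqref{C2} gives
\[
r^2\lesssim|I_1\cap B_{6r}|+\mu(B_{6r}).
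\]
Suppose that $|I_1\cap B_r|\gtrsim r^\theta$ for all centers in $I$ and all $r\ge1$. Covering the neighbourhoods of $I$ by balls and using \eqref{tail}, we get
\[
\mu(B_r)\lesssim|I_1\cap B_{Cr}|\sum_{1\le2^j\le2r}2^{j(2-\sigma-\theta)} .
\]
The supposition holds for $\theta=0$, so the last two displays give it for $\theta=1$. The sum is then bounded. This proves the lower bound, and also $\mu(B_r)\lesssim|I_1\cap B_{Cr}|$.

\emph{Step 2.} We prove the upper bound. As in \cite{CSV}, we use the interaction between the two signs of a derivative. Let $\zeta$ be a standard cutoff for a ball $B_{2\rho}$, with $\rho\ge r_0$. Let $P^\pm$ be the density of the image of $\zeta(\partial_iu)_\pm dx$ under $u$. Then
\[
|P^+(\beta)-P^-(\beta)|=\Big|\int_{\{u>\beta\}}\partial_i\zeta\Big|\lesssim\rho^2,
\]
\[
\iint|\beta-\beta'|^{p-2}P^+(\beta)P^-(\beta')\,d\beta\,d\beta'\lesssim\rho^{3+\sigma}\cC(B_{4\rho}).
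\]
By Lemma \ref{poinc}(i) and the pigeonhole principle, there is an $i$ for which $P^++P^-\gtrsim|I_1\cap B_\rho|$ on an interval of length $c$. It follows that
\[
|I_1\cap B_\rho|\lesssim\rho^2+\rho^{1+\sigma}\cC(B_{4\rho}).
\]
Let $V(R)=\sup_x|I_1\cap B_R(x)|$. Covering $B_R$ and using \eqref{C2}, \eqref{tail} and Step 1, we get
\[
V(R)\lesssim R^3/\rho+\rho^{1+\sigma}R^{-2}V(R).
\]
Take $\rho=cR^\alpha$ with $c$ small.
\end{proof}

\section{The proof of Theorem \ref{t2}}

We use the following form of Pogorelov's area estimate. Let $P$ be a discrete subset of a surface in $\R^3$. Take geodesic polar coordinates about the points of $P$, and stop each ray when it ceases to minimize the distance to $P$. The area element $J\,dt\,d\theta$ satisfies $J''\le\frac12|A|^2J$, because the Gauss curvature is at least $-|A|^2/2$. Thus
\begin{equation}\label{ray}
J(t)\le t+\frac12\int_0^t(t-t')\,|A|^2J(t')\,dt' .
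\end{equation}

Suppose that $u$ is stable in $\R^3$, and is neither constant nor a layer. Then $I\ne\emptyset$ by \eqref{C1}, and $\cC\ne0$ by Lemma \ref{poinc}(ii). Hence $Z\neq\emptyset$ for all small $\ve$. We reach a contradiction in six steps.

We choose $\ve$ small, then $M$ large, then $\gamma$ small, and finally $L$ large. Implicit constants do not depend on these parameters. We write $o(1)$ for a quantity which tends to zero with $\ve$, uniformly in the later choices. We write $\vartheta$ for a quantity which, for fixed $\ve$, can be made arbitrarily small by the later choices.

Put $\Sigma_j=\Sigma\cap\{b>j/\ve\}$. Intrinsic distances, and intrinsic balls $B^\Sigma$, are taken in $\Sigma_1$. Choose a maximal family of bad points $x_l$ for which the balls $B_{1/\ve}(x_l)$ are disjoint. Set
\[
w(x)=e^{-|x|/(100L)},\qquad N=\sum_lw(x_l)^2\in(0,\infty),\qquad \omega=\min\Big\{1,\frac{1+b}M\Big\}.
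\]
By Theorem \ref{t1}, for $1/\ve\le\rho\le L$,
\begin{equation}\label{near}
\int_{\{b\le\rho\}}w^2d\mu+\int_{\Sigma_1\cap\{b\le\rho\}}w^2\lesssim\rho^{3-\alpha}N .
\end{equation}
We shall use the exponent $q=2(\sigma+2)/3$. Since $\sigma>1$,
\begin{equation}\label{expo}
2<3-\alpha<q<1+\sigma .
\end{equation}
The middle inequality is equivalent to $(2\sigma-1)(\sigma-1)>0$.

\medskip
\emph{Step 1. The test function on $\Sigma$.}
Let $P$ be a maximal intrinsically $1$-separated subset of $\Sigma\cap\{b=20M\}$. Put $r=\max\{M,\dist_\Sigma(\cdot,P)\}$ on $\Sigma\cap\{b\ge20M\}$, and $r=M$ on the rest of $\Sigma\cup Z$. Then $b\le21r$. Define
\[
\eta=w\,(r/M)^{-\gamma}e^{-(r-M)/L},\qquad \lambda=\frac\gamma r+\frac{1.01}L,
\]
with $\eta=0$ where $r=\infty$. Then $|\nabla_\Sigma\eta|\le\lambda\eta$. We claim that
\begin{equation}\label{pog}
\int_{\Sigma_2}\lambda^2\eta^2\le\frac16\int_{\Sigma_2}|A|^2\eta^2+\vartheta N .
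\end{equation}

Both integrals are finite, thanks to $w$. The region $b\le20M$ contributes $\vartheta N$. Every other point with $r<\infty$ is joined to $P$ by a shortest geodesic, which stays in $\{b\ge20M-2\}$. Along such a ray, $r=\max\{M,t\}$. Since $\lambda^2\le C\gamma^2r^{-2}+1.05L^{-2}$, we have
\[
\int_{t>t'}(t-t')\lambda^2\eta^2\,dt\le\Big(C\gamma+\frac{1.05}{1.98^2}\Big)e^{2M/L}\eta(t')^2\le\frac13\eta(t')^2,
\]
\[
\int t\lambda^2\eta^2\,dt\lesssim\big(\gamma+(M/L)^{2\gamma}\big)\eta(0)^2 .
\]
Also $\sum_Pw^2\le C_MN$. Now \eqref{pog} follows from \eqref{ray}.

\medskip
\emph{Step 2. Two length scales.}
For $z\in\Sigma_2$, let $D(z)$ be the largest $\rho\le\min\{b(z),L\}/1000$ such that $\nn$ has oscillation at most $1/100$ on $B^\Sigma_\rho(z)$. By lifting radial segments, we see that $\Sigma$ contains a graph of slope at most $1/50$ over the tangent disc of radius $0.9D(z)$. Put
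\[
d(z)=\min\big\{10^{-4}D(z),\ \dist\big(z,\Sigma\setminus B^\Sigma_{D(z)/2}(z)\big)\big\}.
\]
This is the distance to the other sheets, truncated at $10^{-4}D$. Both functions are intrinsically $1$-Lipschitz, and $\inf d\to\infty$ as $\ve\to0$. Each of $\eta,\lambda,\omega$ is constant up to a bounded factor on $B^\Sigma_{8D(z)}(z)$. We claim that
\begin{equation}\label{Dq}
\int_{\Sigma_3}\omega\eta^2D^{-q}\le o(1)\int_{\Sigma_2}(|A|^2+\lambda^2)\eta^2+\vartheta N .
\end{equation}

Where $D=L/1000$, we have $D^{-q}=o(1)\lambda^2$. By \eqref{near} and \eqref{expo}, the points where $D=b/1000$ contribute at most
\[
C\sum_{j\ge0}\min\{1,2^j/M\}\,2^{j(3-\alpha-q)}N=\vartheta N .
\]

At any other point $z$, the oscillation of $\nn$ on $B^\Sigma_{D(z)}(z)$ equals $1/100$. Join a point $z'$ of this ball to $z$ by a shortest geodesic. At distance $t$ from $z'$ along it, the intrinsic ball of radius $t/2$ is a nearly flat disc inside $B^\Sigma_{D(z)}(z)$. So a unit disc near $z'$ is linked to $B^\Sigma_{D(z)/2}(z)$ by a chain of $O(\log D)$ overlapping discs. Since $|A|=o(1)$, the planar Poincar\'e inequality along these chains gives
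\[
\int_{B^\Sigma_{D(z)}(z)}|A|^2\gtrsim(\log D(z))^{-2}.
\]
Among the points of this kind in $\Sigma_3$ with $\rho\le D<2\rho$, choose a maximal $4\rho$-separated family. Its Voronoi cells, truncated at radius $4\rho$, cover all these points. Each cell contains the ball of radius $2\rho$ about its center. By \eqref{ray}, a cell has area
\[
\lesssim\rho^2\Big(1+\int_{\rm cell}|A|^2\Big)\lesssim\rho^2\log^2\rho\int_{\rm cell}|A|^2 .
\]
These points therefore contribute $\lesssim\rho^{2-q}\log^2\rho\int_{\Sigma_2}|A|^2\eta^2$. Summing over dyadic $\rho\ge\frac12\inf D$ proves \eqref{Dq}.

Next choose a Whitney family $z_i\in\Sigma_4$, with $\rho_i=D(z_i)/100$. The balls $B^\Sigma_{\rho_i/2}(z_i)$ cover $\Sigma_4$, and the balls $B^\Sigma_{50\rho_i}(z_i)$ have bounded overlap. Take functions $\zeta_i\ge0$, supported in $B^\Sigma_{\rho_i}(z_i)$, such that
\[
|\nabla\zeta_i|\lesssim\rho_i^{-1},\qquad \zeta_i\gtrsim1\ \text{on }B^\Sigma_{3\rho_i/4}(z_i),\qquad 1_{\Sigma_4}\le\sum\zeta_i^2\le1 .
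\]
The function $\tilde\omega=\sum\omega(z_i)\zeta_i^2$ vanishes outside $\Sigma_3$, and equals $1$ where $b\ge2M$.

\medskip
\emph{Step 3. Reduction to a collar of $\Sigma$.}
Let $\pi x$ be a measurably chosen nearest point to $x$ in $\Sigma\cup Z$. Put
\[
\tau(x)=1+|x-\pi x|,\qquad \he=(\eta\circ\pi)*\varphi_1 .
\]
Since $\tau$ is comparable to $t$, \eqref{tail} holds with $\tau$ in place of $t$. Define the collar, the pairs belonging to the same sheet, and a remainder:
\begin{align*}
\cN&=\{x:\ \pi x\in\Sigma_3,\ \tau(x)\le d(\pi x)/100\},\\
\cO&=\{(x,y)\in\cN^2:\ \dist_\Sigma(\pi x,\pi y)\le\min\{D(\pi x),D(\pi y)\}/100\},\\
\cX&=\{x:\ \pi x\notin\Sigma_4\ \text{ or }\ \tau(x)\ge d(\pi x)/1000\}.
\end{align*}
For small $\ve$, the set $\cX$ contains the $(4T_0+3)$-neighbourhood of $\R^3\setminus\cN$. Let
\[
\cG=\int_{\Sigma_4}\omega\eta^2d^{-2-\sigma}.
\]
We first show that
\begin{equation}\label{rem}
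\int_\cX\omega\,(\eta\circ\pi)^2\tau^{-2-2\sigma}dx\le o(1)\cG+\vartheta N .
\end{equation}
Cover $\Sigma_4$ by a Whitney family of intrinsic balls of radius $d/2$. If $x\in\cX$ and $\pi x$ lies in the ball centered at $z$, the integrand is
\[
\lesssim\omega(z)\eta(z)^2\,d(z)^{-1}(d(z)+|x-z|)^{-1-2\sigma}.
\]
As $1+2\sigma>3$, its integral is $\lesssim\omega\eta^2d^{1-2\sigma}(z)$. The sum over the balls is $\lesssim\int_{\Sigma_3}\omega\eta^2d^{-1-2\sigma}$, and $d^{-1-2\sigma}=o(1)d^{-2-\sigma}$. The set $\Sigma_3\setminus\Sigma_4$ contributes at most $C_\ve N/M$. So do the points with $\pi x\notin\Sigma_4$, where $\omega\le C_\ve\tau/M$. This proves \eqref{rem}.

Split $K=K_1+K_2$ by a smooth radial cutoff, with $K_1=K$ for $|z|\le T_0$ and $K_1=0$ for $|z|\ge2T_0$. Split $k$ and $\cC$ accordingly. Then \eqref{SZ} reads
\begin{equation}\label{split}
\iint\he_x\he_y\,d\cC_1\le\frac12\iint(\delta\he)^2k_1\,d\mu\,d\mu+\int Y\,d\mu,
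\end{equation}
where
\[
Y(x)=\int(\he_x^2\,\nu_x\cdot\nu_y-\he_x\he_y)\,k_2\,d\mu_y .
\]
Although $\he$ does not have compact support, \eqref{split} follows by truncation and dominated convergence. Indeed, $\int k_2\,d\mu_y\lesssim\tau(x)^{-\sigma}$ and $\int(\eta\circ\pi)^2\tau^{-1-2\sigma}dx<\infty$.

We record two bounds for $Y$. First, drop the negative term and split the integral smoothly at $|x-y|\sim\tau(x)/4$. Use \eqref{tail} for the inner part and \eqref{parts} for the outer part. This gives
\begin{equation}\label{Y1}
Y(x)\lesssim\he_x^2\,\tau(x)^{-1-\sigma}.
\end{equation}
Second, on $\{b\le9M\}$ we have $|\he-w|+|\nabla\he|\lesssim wM/L$. Splitting at $|x-y|\sim M$, we obtain, for $b(x)\le8M$,
\begin{equation}\label{Y2}
Y(x)\le-\frac12\int_{B_{M/2}(x)}\he_x\he_y|\delta\nu|^2k_2\,d\mu_y+Cw^2\Big(M^{-1-\sigma}+\frac ML\Big).
\end{equation}

Apply \eqref{Y2} to $(1-\tilde\omega\circ\pi)Y$ on $\{b\le8M\}$. By \eqref{near} and \eqref{expo}, the last term contributes $\vartheta N$. Apply \eqref{Y1} to the rest of $(1-\tilde\omega\circ\pi)Y$, and to $(\tilde\omega\circ\pi)Y$ outside $\cN$. In both cases the weight is $\lesssim\omega$, so \eqref{tail} and \eqref{rem} apply.

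In the $k_1$-integral in \eqref{split}, consider the pairs outside $\cO$. Those with $b(x)\le8M$ contribute $\vartheta N$. The others are controlled by \eqref{tail} and \eqref{rem}.

Each ball $B_{1/\ve}(x_l)$ carries $\cC$-measure more than $\ve$. Its $\cC_1$ part appears on the left of \eqref{split}, and its $\cC_2$ part appears in \eqref{Y2}. These balls are disjoint from the $4\ell$-neighbourhood of $\Sigma_2$, where Lemma \ref{curv} applies. Altogether,
\begin{equation}\label{red}
\begin{split}
\frac a2\int_{\Sigma_2}|A|^2\eta^2+\frac\ve2N\le{}&\frac12\iint_\cO(\delta\he)^2k_1\,d\mu\,d\mu\\
&+\sum_i\omega(z_i)\int_\cN\zeta_i(\pi x)^2\,Y\,d\mu+o(1)\cG+\vartheta N .
\end{split}
\end{equation}

\medskip
\emph{Step 4. The interaction between different sheets.}
Fix $i$, and write $\rho=\rho_i$ and $\zeta=\zeta_i$. Take coordinates with $z_i=0$ and $\nn(z_i)=e_3$. Let $\Gamma=\{x_3=h(x'):|x'|<20\rho\}$ be the sheet through $z_i$. For $|x'|<10\rho$, regard $d,\eta,\zeta$ as functions of $x'$, and put $x_*=x_3-h(x')$.

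In the region $|x_*|<d(x')/3$ we have $\pi x\in\Gamma$, and $\tau$ is comparable to $1+|x_*|$. In this region $u$ has the sign of $x_*$ once $|x_*|\ge C$. We remove the other sheets by setting
\[
v_j=\operatorname{sgn}x_*+\theta_j(|x_*|/d)\,(u-\operatorname{sgn}x_*),\qquad j=1,2 .
\]
Here $\theta_1$ decreases from $1$ to $0$ on $[\frac1{50},\frac1{25}]$, and $\theta_2$ does so on $[\frac18,\frac14]$. By \eqref{tail}, the averages of $|\nabla v_j|$ on unit balls are $\lesssim(1+|x_*|)^{-1-\sigma}$. Hence
\begin{equation}\label{conv}
\int|\nabla v_j(x)|\,K_2(x-y)\,dx\lesssim(1+|y_*|)^{-1-\sigma}.
\end{equation}

Let $\Theta$ be a standard cutoff for $B_{4\rho}$. For $|\beta|\le1$, define
\[
S(\beta,y)=G(u(y)-\beta)-G(v_2(y)-\beta),
\]
\[
F(x,\beta)=\int\Theta(y)S(\beta,y)\nabla K(x-y)\,dy .
\]
Let $|x'|\le2\rho$ and $|x_*|\le d(x')/25$. Then $S$ vanishes within distance $cd(x')$ of $x$, so $|F|\lesssim d(x')^{-1-\sigma}$. Integration by parts gives
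\[
\int K_2\nabla_yG(u-\beta)\,dy=\int\Theta K_2\nabla_yG(v_2-\beta)\,dy+F(x,\beta)+O(\rho^{-1-\sigma}).
\]

Insert this into $Y(x)$, with $\beta=u(x)$, for $x\in\cN$ with $\zeta(\pi x)\ne0$. If $(x,y)\in\cO$, then $\Theta=1$ and $v_2=u$ near $y$. Any other $y$ in the support of $\Theta\nabla v_2$ satisfies $|x-y|\gtrsim\rho$ or $|y_*|\gtrsim d(y')$. Points of the first kind contribute $O(\eta^2\rho^{-1-\sigma})$ to $Y(x)$. For the second kind, we integrate first in $x$ and use \eqref{conv}. We drop the term $-\he_x\he_y$ outside $\cO$.

Put $\xi=\zeta\eta$, so that $|\nabla\xi|\lesssim\eta/\rho$. In the term containing $F$, we replace $\zeta(\pi x)^2\he_x^2$ by $\xi(x')^2$. The difference is $\lesssim\eta^2(1+|x_*|)/\rho$. We also replace $1_\cN\nabla u$ by $\nabla v_1$, which changes the mass per unit area by $O(d^{-\sigma})$. The result is
\begin{equation}\label{chart}
\begin{split}
\int_\cN\zeta(\pi x)^2Y\,d\mu\le{}&\iint_\cO\zeta(\pi x)^2(\he_x^2-\he_x\he_y)k_2\,d\mu\,d\mu+\mathcal J\\
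&+C\int_{|x'|<10\rho}\eta^2\big(\rho^{-1-\sigma}+d^{-1-2\sigma}+\rho^{-1}d^{-1-\sigma}\big),
\end{split}
\end{equation}
where
\[
\mathcal J=\int\xi^2\,\nabla v_1\cdot F(x,v_1(x))\,dx .
\]

We now determine the sign of $\mathcal J$. We have $u\le v_2$ above $\Gamma$ and $u\ge v_2$ below it. Since $G$ is increasing,
\[
H(x,y):=\int_{\operatorname{sgn}y_*}^{v_1(x)}S(\beta,y)\,d\beta\ \ge0 .
\]
This function is bounded. It vanishes if $|y_*|\le d(y')/8$. It also vanishes if $x$ is on the same side of $\Gamma$ as $y$ and $|x_*|\ge d(x')/25$. So $|x-y|\gtrsim d(x')+|x_*|$ on its support. Moreover,
\[
\nabla_xH=S(v_1(x),y)\nabla v_1(x),\qquad \Delta K(z)=(2+\sigma)(3+\sigma)|z|^{-5-\sigma}.
\]
Integrating by parts in $x$, we get
\begin{equation}\label{earn}
\begin{split}
\mathcal J&=-\iint\Theta H\,(\xi^2\Delta K+2\xi\nabla\xi\cdot\nabla K)\\
&\le-c\iint\frac{\Theta H\xi^2}{|x-y|^{5+\sigma}}+C\iint\frac{\Theta H|\nabla\xi|^2}{|x-y|^{3+\sigma}} .
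\end{split}
\end{equation}
The last term is $\lesssim\int_{|x'|<10\rho}\eta^2\rho^{-2}d^{1-\sigma}$.

To estimate the negative term, consider
\[
\Omega=\{y:\ |y'|\le0.6\rho,\ \ d(y')/4\le|y_*|\le\rho/20,\ \ |u(y)|\le1-\kappa/2\}.
\]
Let $y\in\Omega$. Take $x$ on the opposite side of $\Gamma$, with $|x'-y'|\le|y_*|\le|x_*|\le2|y_*|$. Then $H(x,y)\gtrsim1$ and $\zeta(x')\gtrsim1$. So the integral in the negative term is $\gtrsim\eta(z_i)^2\int_\Omega|y_*|^{-2-\sigma}dy$.

Now let $z\in B^\Sigma_{\rho/2}(z_i)$ satisfy $d(z)<10^{-4}D(z)$. There is $\bar z\in\Sigma\setminus\Gamma$ with $|z-\bar z|=d(z)$. Its distance $\bar d\le d(z)$ from $\Gamma$ is large. By Theorem \ref{t1} and the Lipschitz bound, $|u|\le1-\kappa/2$ on a subset of $B_{\bar d/2}(\bar z)$ of measure $\gtrsim\bar d^{\,2}$. By \eqref{tail}, this subset lies in $\Omega$. Thus
\[
d(z)^{-2-\sigma}\lesssim\int_\Omega|y_*|^{-2}|z-y|^{-2-\sigma}dy .
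\]
At the remaining points $z$ we have $d\gtrsim\rho$. Integration in $z$ gives
\[
\int_{B^\Sigma_{\rho/2}(z_i)}d^{-2-\sigma}\lesssim\int_\Omega|y_*|^{-2-\sigma}dy+\rho^{-\sigma}.
\]

Finally, for any fixed $c_0>0$ and small $\ve$, Young's inequality gives
\[
\rho^{-1-\sigma}+d^{-1-2\sigma}+\rho^{-1}d^{-1-\sigma}+\rho^{-2}d^{1-\sigma}\le c_0d^{-2-\sigma}+C(c_0)\rho^{-q}.
\]
Multiply \eqref{chart} by $\omega(z_i)$ and sum over $i$. The balls $B^\Sigma_{\rho_i/2}(z_i)$ cover $\Sigma_4$, and $\Sigma_3\setminus\Sigma_4$ contributes $\vartheta N$. So for small $c_0$ the negative terms absorb the errors involving $d$.

In the integral over $\cO$, we may replace $\tilde\omega(\pi x)$ by $1$ at a cost of $\vartheta N$. Indeed, they differ only when $b(x),b(y)\le3M$, and there $|\delta\he|\lesssim wM/L$. Since $\cO$ is symmetric, we conclude that
\begin{equation}\label{dec}
\begin{split}
\sum_i\omega(z_i)\int_\cN\zeta_i(\pi x)^2Y\,d\mu\le{}&\frac12\iint_\cO(\delta\he)^2k_2\,d\mu\,d\mu-c\,\cG\\
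&+C\int_{\Sigma_3}\omega\eta^2D^{-q}+\vartheta N .
\end{split}
\end{equation}

\medskip
\emph{Step 5. Pairs on the same sheet.}
We show that
\begin{equation}\label{own}
\frac12\iint_\cO(\delta\he)^2k\,d\mu\,d\mu\le\frac{5a}2\int_{\Sigma_2}\lambda^2\eta^2 .
\end{equation}
For $(x,y)\in\cO$, all the relevant nearest points lie on one graph. Hence
\[
|\delta\he|\lesssim(\lambda\eta)(\pi x)\,\big(|x-y|+\min\{|x-y|,1\}\,\tau(x)\big).
\]
We integrate in graph coordinates, using \eqref{tail} and \eqref{conv}. Per unit of $\int\lambda^2\eta^2$, the pairs with $\tau(x)>T$ contribute $O(T^{-\sigma}+T^{1-2\sigma})$. Among the others, those with $|x-y|>T$ contribute $O(T^{1-\sigma})$, and those with $|x-y|<1/T$ contribute $O(T^{\sigma-p})$. Fix $T$ so that the sum is at most $a/4$.

Near the remaining pairs, $\pi$ converges to the orthogonal projection on the tangent plane as $\ve\to0$. Thus
\[
|\delta\he|\le(\lambda\eta)(\pi x)\,\big(|x'-y'|+o(1)\big).
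\]
By Lemma \ref{good}(i) and the definition of $a$, these pairs contribute at most $2a+o(1)$. This proves \eqref{own}.

\medskip
\emph{Step 6. Conclusion.}
Combining \eqref{red}, \eqref{dec}, \eqref{own} and \eqref{Dq}, we find
\[
\Big(\frac a2-o(1)\Big)\int_{\Sigma_2}|A|^2\eta^2+\frac\ve2N\le\Big(\frac{5a}2+o(1)\Big)\int_{\Sigma_2}\lambda^2\eta^2+\vartheta N .
\]
Since $\frac5{12}<\frac12$, \eqref{pog} gives $\ve N\le\vartheta N$ for small $\ve$. This is impossible, because $0<N<\infty$. Theorem \ref{t2} is proved. \qed

\section{The proof of Theorem \ref{t3}}

Adding a dummy variable only multiplies $f$ by a positive constant. So we may assume that $n=4$. By Lemma \ref{a1}, $u$ is stable. Let $W(t)=\int_t^1f$. Then $W(\pm1)=0$, and $W$ decreases from $t=0$ towards $t=\pm1$. Put
\[
e_v(x)=\frac1{2p}\int|\delta v|^pK\,dy+W(v(x)),
\]
\[
\mathcal E(v,B)=\frac1{2p}\iint_{\R^{2n}\setminus(B^c)^2}|\delta v|^pK+\int_BW(v).
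\]
All competitors are Lipschitz, with values in $[-1,1]$. The proof has four steps. The last three give an analogue of Savin's theorem \cite{Sa} by a different method.

\medskip
\emph{Step 1. The solution minimizes $\mathcal E$ in every ball.}
Let $\underline u$ and $\overline u$ be the limits of $u$ as $x_4\to\mp\infty$. They are stable solutions in $\R^4$. Testing with $\varphi(x_1,x_2,x_3)\zeta(x_4/R)$ and letting $R\to\infty$, we see that they are stable solutions in $\R^3$, for a multiple of $f$. By Theorem \ref{t2}, each is a layer or $\pm1$. Hence each is a minimizer, by Lemma \ref{a4}.

Let $v=u$ outside a ball $B$. By convexity of $|t|^p$,
\[
\mathcal E(\min\{v,\overline u\},B)+\mathcal E(\max\{v,\overline u\},B)\le\mathcal E(v,B)+\mathcal E(\overline u,B).
\]
So truncating $v$ by $\overline u$ does not increase its energy. The same holds for $\underline u$. Lemma \ref{a4} now gives $\mathcal E(u,B)\le\mathcal E(v,B)$.

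Compare $u$ with a function equal to $1$ in $B_{R-1}$, and use \eqref{C1}. For every center and every $R\ge2$, we get
\begin{equation}\label{en}
\int_{B_R}e_u+|I_1\cap B_R|\lesssim R^{n-1},\qquad \cC(B_R)\lesssim R^{n-2}.
\end{equation}

More generally, compare $u$ with $\theta v+(1-\theta)u$, where $\theta$ decreases from $1$ to $0$ in $B_r\setminus B_{r-1}$. The errors come from this shell and from pairs lying neither both in $B_{r-1}$ nor both outside $B_r$. On such pairs the integrand is $\lesssim(|\delta u|^p+|\delta v|^p+|u-v|(x)|\delta\theta|^p)K$. A given pair is of this kind for a fraction $\lesssim(1+|x-y|)/R$ of the radii $r\in(R,2R)$. Splitting at $|x-y|=\sqrt R$, we obtain
\begin{equation}\label{glue}
\begin{split}
\frac1R\int_R^{2R}\!\!\int_{B_r}(e_u-e_v)\,dx\,dr\lesssim{}&\frac1R\int_{B_{2R}}|u-v|+\frac1{\sqrt R}\int_{B_{2R}}(e_u+e_v)\\
&+R^{n-1-(\sigma-1)/2}.
\end{split}
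\end{equation}

\medskip
\emph{Step 2. The interface is almost minimal.}
Fix a small $\ve$. Let $E$ be obtained from $\{U>0\}$ by removing the unit lattice cubes which meet $\{b\le2\ell\}$. Then $\partial E$ lies within a bounded distance of $I$, and has bounded area in unit balls. So $\Per(E,B_R)\lesssim R^{n-1}$. We claim that there is $c>0$ such that, for every center and every large $R$,
\begin{equation}\label{am}
\Per(E,B_R)\le\Per(E',B_R)+CR^{n-1-c}\qquad\text{if }E'\triangle E\Subset B_R .
\end{equation}

Let $\rho=R^{\theta}$, with $\theta>0$ small. Consider the functions $h:\R\to[-1,1]$ which equal $\pm1$ for $\pm t\ge\sqrt\rho$ and whose Lipschitz constant is at most twice that of $u$. Let $c_R$ be the least value of $\int_\R e_{h(x_n)}dx_n$ in this class. Then $c_R$ is bounded above and below by positive constants. Let $m_\rho$ be the volume of an $(n-1)$-ball of radius $\rho$.

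We use two elementary facts. In the above class, $e_{h(x_n)}\lesssim|x_n|^{-\sigma}$ for $|x_n|\ge2\sqrt\rho$. Also, for uniformly Lipschitz functions,
\begin{equation}\label{cont}
|e_v(x)-e_{\tilde v}(x)|\lesssim\|v-\tilde v\|_{L^\infty(B_\rho(x))}^{1-s}+\rho^{-\sigma}.
\end{equation}

We first bound the energy of $u$ from below. Call $z\in\partial E$ \emph{flat} if $\cC(B_{5\rho}(z))\le R^{-1/2}$. By \eqref{en}, the other points of $\partial E\cap B_{2R}$ have area $\lesssim\rho^nR^{n-3/2}$.

Let $z$ be flat. Then $B_{4\rho}(z)$ contains no bad points. By Lemma \ref{poinc}(ii), there is a unit vector $e$ with $\int_{B_{4\rho}(z)}|\nu-e|\,d\mu\lesssim\rho^CR^{-1/4}$. Averaging over parallel segments in a thin tube, we find $c_1>0$, independent of small $\theta$, such that
\[
u(y)\ge u(x)-R^{-c_1}\qquad\text{for }x,y\in B_{3\rho}(z)\text{ with }e\cdot(y-x)\ge0 .
\]
Since $u$ is close to a layer near $z$, the set $I\cap B_{3\rho}(z)$ lies in a slab of bounded width. By \eqref{crude}, $\partial E\cap B_{2\rho}(z)$ is a single graph of slope at most $R^{-c_1}$.

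Let $\tilde u$ be the truncation of $(1+C\rho^{-\sigma/2})u$ to $[-1,1]$. Then $e_{\tilde u}\le(1+C\rho^{-\sigma/2})^pe_u$. By \eqref{tail}, on $B_{2\rho}(z)$ the function $\tilde u$ is within $2R^{-c_1}$ of $h(e\cdot(x-z))$ for some $h$ in our class. For small $\theta$, \eqref{cont} gives
\[
\int_{B_\rho(z)}e_u\ge(c_R-\rho^{-c})m_\rho .
\]
Integrate over the flat points $z$. In any ball of radius $\rho$ they have area at most $(1+R^{-c_1})m_\rho$. Hence, for $R<r<2R$,
\begin{equation}\label{low}
\int_{B_r}e_u\ge c_R\Per(E,B_{r-\rho})-CR^{n-1-c}.
\end{equation}

We now build a competitor. We may assume that $\Per(E',B_R)\le\Per(E,B_R)$. Let $E''$ minimize
\[
\Per(E'',\overline{B_{6R}})+R^{-1/2}|E''\triangle E'|
\]
among sets equal to $E'$ outside $B_{6R}$. Then $|E''\triangle E'|\lesssim R^{n-1/2}$. For almost every $r<6R$,
\begin{equation}\label{pen}
\Per(E'',B_r)\le\Per(E',B_r)+\mathcal H^{n-1}((E''\triangle E')\cap\partial B_r).
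\end{equation}
After scaling by $R^{-1/2}$, the set $E''$ is a $\Lambda$-minimizer of perimeter with $\Lambda=1$. In dimensions $n\le7$, such sets have $C^{1,1/4}$ boundaries with uniform interior estimates \cite[Chapters 26 and 28]{Ma}.

Let $v$ be an optimal profile $h$ composed with the signed distance from $\partial E''$. By \eqref{cont}, $\int_{B_\rho(z)}e_v\le(c_R+\rho^{-c})m_\rho$ for $z\in\partial E''\cap B_{3R}$. If $\dist(x,\partial E'')\le2\sqrt\rho$, then $\Per(E'',B_\rho(x))\ge(1-\rho^{-c})m_\rho$.

At the other points $x$, we have $W(v)=0$, and only pairs with $|x-y|\ge\sqrt\rho$ contribute to $e_v$. For $|z|\ge\sqrt\rho$ we have $\int_{B_{2R}}|v(\cdot+z)-v|\lesssim|z|R^{n-1}$. So these points contribute $\lesssim\rho^{(1-\sigma)/2}R^{n-1}$. Fubini's theorem now gives
\begin{equation}\label{up}
\int_{B_r}e_v\le c_R\Per(E'',B_{r+\rho})+CR^{n-1-c}.
\end{equation}

By \eqref{tail} and \eqref{en},
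\begin{equation}\label{L1}
\int_{B_{2R}}|u-(2\cdot1_E-1)|\lesssim\rho^nR^{n-1}+\rho^{-\sigma}R^n\lesssim R^{n-c}.
\end{equation}
Therefore $\int_{B_{2R}}|u-v|\lesssim R^{n-c}$. Insert \eqref{low}, \eqref{pen} and \eqref{up} into \eqref{glue}. After averaging in $r$, the shifts by $\rho$ cost $O(\rho R^{n-2})$. This proves \eqref{am}.

\medskip
\emph{Step 3. The interface is uniformly flat at large scales.}
By \eqref{am}, any sequence $(E-x_j)/r_j$ with $r_j\to\infty$ has a subsequence converging to a perimeter minimizer in $\R^4$. The perimeter measures also converge. The limit is a half-space, $\emptyset$ or $\R^4$ \cite{Ma}.

Consequently there is $r_1$ with the following property. If $r\ge r_1$ and the density of $E$ in $B_r(x)$ lies in $[\frac14,\frac34]$, then so does its density in $B_{2r}(x)$. By Lemma \ref{good}(iii), every point of $I$ is within a bounded distance of a point where the density at radius $r_1$ is $\frac12$. So, when $x_j\in I$, every limit is a half-space with $0$ on its boundary.

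Define the excess
\[
\exc(x,r)=r^{1-n}\big(\Per(E,B_r(x))-|D1_E(B_r(x))|\big).
\]
It tends to zero as $r\to\infty$, uniformly for $x\in I$. We use De Giorgi's lemma in the form given by Tamanini \cite{Ta}. For each $\theta\in(0,1)$, if the excess of a set of finite perimeter is small in terms of $n$ and $\theta$, then
\[
\exc(x,\theta r)\le C_n\theta^2\exc(x,r)+C_{n,\theta}\,r^{1-n}\Psi .
\]
Here $\Psi$ is the largest amount by which a change inside $B_r(x)$ can reduce the perimeter.

Choose $\theta$ with $C_n\theta^2\le\frac12$, and iterate from infinity using \eqref{am}. This gives $\exc(x,r)\lesssim r^{-c}$. So the directions of $D1_E(B_r(x))$ and $D1_E(B_{r'}(x))$, for $r\le r'\le2r$, differ by $O(r^{-c/2})$. They converge, uniformly for $x\in I$, to a unit vector $e$. This vector is independent of $x$, since limits taken at different fixed centers coincide. With \eqref{L1}, we obtain
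\begin{equation}\label{flat}
u(x+ry)\to\operatorname{sgn}(e\cdot y)\quad\text{in }L^1_{loc}\text{ as }r\to\infty,\ \text{uniformly for }x\in I .
\end{equation}
Applying this at two points of $I$, we also see that $e\cdot(x-\tilde x)=o(|x-\tilde x|)$ for $x,\tilde x\in I$, as $|x-\tilde x|\to\infty$.

\medskip
\emph{Step 4. Sliding.}
Fix a unit vector $e'$ with $e'\cdot e>0$, and put $u_\tau=u(\cdot+\tau e')$. By Step 3, every line parallel to $e'$ meets $I$. Also, there is $\tau_0$ such that
\[
\pm u(x\pm\tau e')>1-\kappa\qquad\text{for }x\in I,\ \tau\ge\tau_0 .
\]
So, for $\tau>0$, the set $\Omega_\tau=\{u>-1+\kappa,\ u_\tau<1-\kappa\}$ lies within distance $\tau_0$ of $I$. It is empty for $\tau\ge2\tau_0$. By Lemma \ref{a3}, $u\le u_\tau$ for $\tau\ge2\tau_0$.

By \eqref{flat}, there is a fixed large $r$ such that $\varphi_r*\partial_{e'}u\ge c>0$ within distance $3\tau_0$ of $I$. For $0<\tau\le2\tau_0$ and $x\in\Omega_\tau$, it follows that
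\[
\int(u_\tau-u)_+^{p-1}(y)K(x-y)\,dy\ge c\tau^{p-1}.
\]
Suppose that $u\le u_{\tau_1}$ for some $\tau_1>0$. Then $u-u_\tau\le C|\tau-\tau_1|$, so Lemma \ref{a3} gives $u\le u_\tau$ for $\tau$ near $\tau_1$. The set of $\tau>0$ with $u\le u_\tau$ is thus open, closed and nonempty.

Hence $u$ is nondecreasing in every direction $e'$ with $e'\cdot e>0$. It therefore depends only on $e\cdot x$. Its limits at infinity are stable constants, so it is a layer. Theorem \ref{t3} is proved. \qed

\section{Appendix}

Let $u$ and $v$ be solutions. Their difference $z=u-v$ satisfies
\begin{equation}\label{lin}
\frac12\iint\delta z\,\delta\varphi\,\bar k=\int(f(u)-f(v))\varphi,\qquad \bar k=K\int_0^1G'(\delta v+t\,\delta z)\,dt .
\end{equation}
Since $p\ge2$, the kernel $\bar k$ is comparable to $(|\delta u|+|\delta v|)^{p-2}K$. We also use the identity
\begin{equation}\label{id}
\delta z\,\delta(\eta^2z)=(\delta(\eta z))^2-z_xz_y(\delta\eta)^2 .
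\end{equation}

The first lemma contains an inequality of Sternberg--Zumbrun type \cite{SZ}. For smooth solutions it is due to Fazly and Sire \cite{FS}.

\begin{lem}\label{a1}
Stable solutions satisfy \eqref{SZ}. Solutions which are strictly increasing in $x_n$ are stable.
\end{lem}

\begin{proof}
The quotients $z^i_h=(u(\cdot+he_i)-u)/h$ satisfy equations of the form \eqref{lin}. Their kernels satisfy $k\lesssim k_h^i\lesssim k_0$, and converge to $k$ as $h\to0$. Test with $\eta^2z_h^i$ and use \eqref{id}. We find that $\iint(\delta(\eta z^i_h))^2k$ is bounded. By Fatou's lemma, $\sum_iQ(\eta\partial_iu)$ is at most the right-hand side of \eqref{SZ}. This gives the bound for the term containing $f'$.

The Lipschitz functions $\eta(\sum_i(z_h^i)^2)^{1/2}$ converge in $L^2$ to $\eta|\nabla u|$, and are bounded in the seminorm defined by $k$. By Mazur's lemma, $Q(\eta|\nabla u|)\ge0$. The other bound now follows from
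\[
\sum_iQ(\eta\partial_iu)-Q(\eta|\nabla u|)=\iint\eta_x\eta_y\,d\cC .
\]

If $z_h^n>0$, test its equation with $\varphi^2/z_h^n$. Use $\delta z\,\delta(\varphi^2/z)\le(\delta\varphi)^2$, and let $h\to0$.
\end{proof}

\begin{lem}\label{a2}
Every solution satisfies \eqref{tail}.
\end{lem}

\begin{proof}
Fix a large integer $m$. Suppose that $u>1-\kappa$ on $B_{3mr}$, with $r$ large; the other sign is similar. Let $z$ be $1-u$ or $\pm z_h^i$. In this ball, $z$ solves a linear equation with a kernel $\lesssim k_0$ and a zeroth-order coefficient at least $c>0$.

Split the kernel smoothly, so that its near part has range $r$. For $z=1-u$, the far part of the operator is $O(S)$ with $S=r^{-\sigma}$. For $z=\pm z_h^i$, move the difference quotient in $y$ onto the kernel. The far part is then a nonnegative multiple of $z(x)$ plus $O(S)$, with $S=r^{-1-\sigma}$.

Let $\bar z=(z-CS)_+$, and test with $\eta^2\bar z$. By \eqref{id},
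\[
\int_{B_{2jr}}\bar z^2\lesssim r^{-1}\int_{B_{(2j+2)r}}\bar z^2,\qquad 1\le j<m .
\]
So $\int_{B_{2r}}\bar z^2\lesssim r^{n+1-m}$. For $m$ large, letting $h\to0$ gives the gradient bound. The bound on $1-u$ follows because this function is Lipschitz.
\end{proof}

The next lemma is an energy version of the maximum principles in \cite{LC}.

\begin{lem}[A maximum principle]\label{a3}
Let $u$ and $v$ be solutions. There is $C_0=C_0(p,f)$ with the following property. Suppose that
\[
\int(v-u)_+^{p-1}(y)K(x-y)\,dy\ge C_0(u-v)(x)
\]
for all $x\in\Omega=\{u>-1+\kappa,\ v<1-\kappa\}$. Then $u\le v$ in $\R^n$.

Consequently, the profile of a layer is unique up to translation.
\end{lem}

\begin{proof}
Test \eqref{lin} with $\eta^2z_+$, where $\eta$ is a standard cutoff for a ball of radius $R$. If $z(x)>0>z(y)$, then $\bar k\gtrsim z_-(y)^{p-2}K$. By \eqref{id} and \eqref{cut},
\[
c\int\eta^2z_+^2+c\iint(\eta^2z_+)(x)\,z_-^{p-1}(y)K\le C\int_\Omega\eta^2z_+^2+\frac CR\|z_+\|_R^2 .
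\]
The hypothesis absorbs the integral over $\Omega$. Taking the supremum over centers, with $R$ large, gives $z_+=0$.

Now let $u=g_1(x_n)$ and $v=g_2(x_n+\tau)$ be layers. For large $\tau$ the set $\Omega$ is empty, so $u\le v$. Let $\tau_*$ be the least $\tau$ for which $u\le v$. If $u\not\equiv v$ at $\tau_*$, the hypothesis still holds for slightly smaller $\tau$, because $\Omega$ stays in a fixed slab. This contradicts the choice of $\tau_*$.
\end{proof}

The last lemma is the calibration principle of \cite{AAC,CEF}. We give a direct proof.

\begin{lem}\label{a4}
Let $u$ be a solution which is nondecreasing in a direction $e$, with limits $\underline u\le\overline u$ in that direction. If $v=u$ outside a ball $B$ and $\underline u\le v\le\overline u$, then $\mathcal E(u,B)\le\mathcal E(v,B)$.
\end{lem}

\begin{proof}
Write $u_\tau=u(\cdot+\tau e)$. By truncation and dominated convergence, we may assume that $u_{-T}\le v\le u_T$. For $0\le j\le m$, put $\tau_j=jT/m$ and $v_j=\min\{v,u_{\tau_j}\}$.

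The function $\varphi=v_{j+1}-v_j$ vanishes outside $B$, and $0\le\varphi\le CT/m$. We have $v_j\le u_{\tau_j}$, with equality where $\varphi>0$. Hence
\[
\big(G(\delta v_j)-G(\delta u_{\tau_j})\big)\,\delta\varphi\ge0 .
\]
By convexity of $|t|^p$ and the equation for $u_{\tau_j}$,
\[
\mathcal E(v_{j+1},B)-\mathcal E(v_j,B)\ge-C\int\varphi^2 .
\]
Summing and letting $m\to\infty$, we get $\mathcal E(v,B)\ge\mathcal E(\min\{v,u\},B)$. The same argument from below gives $\mathcal E(\min\{v,u\},B)\ge\mathcal E(u,B)$.
\end{proof}

\begin{theb ibliography}{99}
\end{theb ibliography}
\end{document}
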